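\documentclass[reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\mes}{mes}

\newcommand\cG{{\mathcal{G}}}
\newcommand\cE{{\mathcal{E}}}
\newcommand\cV{{\mathcal{V}}}
\newcommand\cK{{\mathcal{K}}}
\newcommand\cY{{\mathcal{Y}}}
\newcommand\bH{{\mathbf{H}}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title[The Cheeger Estimate for Quantum Graphs]{A Short Proof of the Cheeger Estimate\\ for Infinite Quantum Graphs}
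\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kostenko and Nicolussi bounded the spectrum and the essential spectrum of the Kirchhoff Laplacian on an infinite metric graph from below by isoperimetric constants defined through finite subgraphs. We give a short, self-contained proof of both bounds, with the same constants. A test function is replaced by its maximum on each edge, after which it remains to count incidences between vertices and edges. The argument needs neither the co-area formula on metric graphs, nor an isoperimetric inequality for open sets, nor a Persson-type theorem.
\end{abstract}

\maketitle

{\scriptsize{\tableofcontents}}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This note is concerned with lower bounds on the spectra of quantum graphs, that is, of differential operators on networks of intervals (see \cite{bk13} for background). The basic example is the Kirchhoff Laplacian $\bH$ on a metric graph $\cG$. When $\cG$ has infinitely many edges, one wants to read off from its geometry whether $\bH$ is uniformly positive and whether its spectrum is discrete. These questions are decided by the bottom of the spectrum $\lambda_0(\bH)$ and the bottom of the essential spectrum $\lambda_0^{\ess}(\bH)$.

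Isoperimetric lower bounds go back to J.~Cheeger \cite{che} for manifolds, and they have well-known counterparts for difference Laplacians (see, e.g., \cite{dod,dk86,bkw15}). For finite quantum graphs such a bound is due to S.~Nicaise \cite{nic}; see also \cite{post09,km16} and, for later variants, \cite{mazon,dah}. For infinite graphs, A.~Kostenko and N.~Nicolussi \cite[Theorem 3.4]{kn19} proved that
\[
\lambda_0(\bH)\ge \frac14\alpha(\cG)^2,\qquad \lambda_0^{\ess}(\bH)\ge \frac14\alpha_{\ess}(\cG)^2
\]
(weighted metric graphs are treated in \cite[Chapter 7]{kn22}). An important feature of their result is that the constants $\alpha(\cG)$ and $\alpha_{\ess}(\cG)$ involve only subgraphs made of whole edges.

The proof in \cite{kn19} has three ingredients. The first is the co-area formula on $\cG$, obtained there from Sard's theorem. This formula counts the boundary points of superlevel sets, which are not subgraphs. The second ingredient is therefore an auxiliary isoperimetric constant, defined through open sets, together with a proof that it equals $\alpha(\cG)$. The third is a Persson-type formula for $\lambda_0^{\ess}(\bH)$, which is quoted there (for results of this kind see \cite{ls,hks}). We know of no earlier proof that avoids the co-area formula on $\cG$.

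Our proof uses none of the three. Given $h\ge0$, let $M_e$ be its maximum on the edge $e$. The edges with $M_e>t$ form a subgraph, and $h(v)\le t$ at each of its boundary vertices $v$. Integrating the isoperimetric inequality for this subgraph over $t$ gives the middle step in
\[
\alpha(\cG)\int_\cG h\,dx\ \le\ \alpha(\cG)\sum_{e}|e|M_e\ \le\ \sum_{e}\sum_{v\in e}\big(M_e-h(v)\big)\ \le\ \int_\cG|h'|\,dx,
\]
and the two outer steps hold edge by edge. The choice $h=|f|^2$ yields the bound on $\lambda_0(\bH)$. The bound on $\lambda_0^{\ess}(\bH)$ comes from the same computation for functions vanishing at finitely many prescribed points.

Several parts of the argument are borrowed. The passage from an isoperimetric inequality to an $L^1$ inequality goes back to \cite{ff,mazya}, and the substitution $h=|f|^2$ is Cheeger's. The integration in $t$ is the device behind the discrete co-area formula (see \cite{bkw15} and \cite[Appendix A]{kn19}). The subgraph of all edges meeting a given set, and its splitting into components, appear in the proof of \cite[Lemma 3.7]{kn19}. Controlling the essential spectrum by finitely many linear constraints is classical \cite{gla}. What is new, as far as we know, is to estimate the boundary of this subgraph directly by the numbers $h(v)$ and $M_e$, so that the boundary of a superlevel set never has to be examined.

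Section~\ref{sec:QG} fixes the setting and recalls the variational principle. Section~\ref{sec:Cheeger} contains the theorem and its proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum graphs}\label{sec:QG}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Combinatorial and metric graphs}

We keep the notation of \cite{kn19}. Let $(\cV,\cE)$ be a graph, let $\cE_v$ be the set of edges at the vertex $v$, and put $\deg_\cG(v)=\#(\cE_v)$.

\begin{hypothesis}\label{hyp}
The graph $(\cV,\cE)$ is infinite, connected, simple and locally finite.
\end{hypothesis}

The metric graph $\cG$ is obtained by regarding each edge $e$ as a closed interval of length $|e|\in(0,\infty)$ and gluing these intervals at the vertices. For a vertex $v$, the notation $v\in e$ means that $v$ is one of the two endpoints of $e$. A \emph{subgraph} $\cY$ is a set of edges together with their endpoints. We write $\deg_\cY(v)$ for the number of its edges at $v$, and $\mes(\cY)$ for its total length. The family of nonempty finite connected subgraphs is denoted by $\cK_\cG$.

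The other standing assumptions of \cite{kn19}, bounded edge lengths and the absence of vertices of degree two, will not be needed.

\subsection{Kirchhoff's Laplacian}

Fix a possibly empty set $\cV_D$ of vertices of degree one, which will carry Dirichlet conditions. Let $\dom(\bH_0)$ consist of the continuous functions $f\colon\cG\to\mathbb{C}$ which belong to the Sobolev space $H^2(e)$ on each edge, vanish on all but finitely many edges, and satisfy
\[
f(v)=0\quad\text{for } v\in\cV_D,\qquad \sum_{e\in\cE_v}f_e'(v)=0\quad\text{for } v\in\cV\setminus\cV_D.
\]
Here $f_e'(v)$ is the derivative along $e$ in the direction away from $v$. The operator $\bH_0$ acts in $L^2(\cG)$ by $f\mapsto -f''$ on each edge, and
\[
(\bH_0f,f)=\|f'\|^2,\qquad f\in\dom(\bH_0).
\]
All norms and inner products are those of $L^2(\cG)$. The \emph{Kirchhoff Laplacian} $\bH$ is the Friedrichs extension of $\bH_0$. We set
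\[
\lambda_0(\bH):=\inf\sigma(\bH),\qquad \lambda_0^{\ess}(\bH):=\inf\sigma_{\ess}(\bH),
\]
with the convention $\inf\varnothing=\infty$.

\subsection{Quadratic forms}

By definition of the Friedrichs extension, $\dom(\bH_0)$ is a core for the quadratic form $\gt_\cG$ of $\bH$. From operator theory we need only the following textbook form of the min-max principle, known as Glazman's lemma (cf.\ \cite{gla}). We recall its proof.

\begin{lemma}\label{lem:minmax}
Let $c\ge0$ and let $F\subset\cG$ be a finite set. Suppose that $\|f'\|^2\ge c\|f\|^2$ for all $f\in\dom(\bH_0)$ vanishing on $F$. Then the spectral subspace of $\bH$ for $[0,c)$ has dimension at most $\#(F)$. In particular, $\lambda_0^{\ess}(\bH)\ge c$, and $\lambda_0(\bH)\ge c$ if $F=\varnothing$.
\end{lemma}

\begin{proof}
Put $N=\#(F)$ and $\gq[f,g]=\gt_\cG[f,g]-c\,(f,g)$. If the spectral subspace contains linearly independent $f_0,\dots,f_N$, then the matrix $(\gq[f_i,f_j])$ is negative definite. It stays so when the $f_i$ are replaced by elements of $\dom(\bH_0)$ close enough in the form norm. Some nontrivial linear combination $f$ of these $N+1$ new functions vanishes on $F$, and $\gq[f,f]<0$ contradicts the assumption.
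\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Cheeger-type bound}\label{sec:Cheeger}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The \emph{boundary} $\partial_\cG\cY$ of a finite subgraph $\cY$ consists of those vertices $v$ of $\cY$ for which $v\in\cV_D$ or $\deg_\cY(v)<\deg_\cG(v)$. Its size is measured by
\[
\deg(\partial_\cG\cY):=\sum_{v\in\partial_\cG\cY}\deg_\cY(v).
\]
This is the number of pairs $(v,e)$ such that $e$ is an edge of $\cY$ and $v\in e$ is a boundary vertex.

\begin{definition}[\cite{kn19}]\label{def:iso}
For a finite, possibly empty, subgraph $\wt\cG$ let
\[
\alpha(\cG\setminus\wt\cG):=\inf_{\cY}\frac{\deg(\partial_\cG\cY)}{\mes(\cY)}\in[0,\infty),
\]
where $\cY$ runs over the members of $\cK_\cG$ sharing no edge with $\wt\cG$. The \emph{isoperimetric constant} of $\cG$ and the \emph{isoperimetric constant at infinity} are
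\[
\alpha(\cG):=\alpha(\cG\setminus\varnothing),\qquad \alpha_{\ess}(\cG):=\sup_{\wt\cG\in\cK_\cG}\alpha(\cG\setminus\wt\cG)\in[0,\infty].
\]
\end{definition}

Both $\mes(\cY)$ and $\deg(\partial_\cG\cY)$ are additive over the connected components of $\cY$. Hence
\begin{equation}\label{eq:iso}
\alpha(\cG\setminus\wt\cG)\,\mes(\cY)\le\deg(\partial_\cG\cY)
\end{equation}
for every finite subgraph $\cY$ sharing no edge with $\wt\cG$, connected or not.

The result to be proved is \cite[Theorem 3.4]{kn19}.

\begin{theorem}[\cite{kn19}]\label{th:Cheeger}
Under Hypothesis~\ref{hyp},
\begin{equation}\label{eq:Cheeger}
\lambda_0(\bH)\ge\frac14\alpha(\cG)^2,\qquad \lambda_0^{\ess}(\bH)\ge\frac14\alpha_{\ess}(\cG)^2.
\end{equation}
\end{theorem}

We start with an observation on a single interval. If $h$ is real-valued and continuously differentiable on $I=[y,z]$, then
\begin{equation}\label{eq:updown}
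\big(\max_I h-h(y)\big)+\big(\max_I h-h(z)\big)\le\int_I|h'|\,dx,
\end{equation}
as one sees by splitting $I$ at a point where $h$ is maximal. The geometry of the graph enters only through the next lemma.

\begin{lemma}\label{lem:L1}
Let $\wt\cG$ be a finite, possibly empty, subgraph and put $a:=\alpha(\cG\setminus\wt\cG)$. Let $h\colon\cG\to[0,\infty)$ be continuous, continuously differentiable on each edge, and zero on all but finitely many edges. If $h$ vanishes on $\cV_D$ and at the vertices of $\wt\cG$, then
\begin{equation}\label{eq:L1}
a\int_{\cG\setminus\wt\cG}h\,dx\le\int_{\cG\setminus\wt\cG}|h'|\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $h$ by zero on $\wt\cG$ affects neither the assumptions nor the claim, so assume that $h=0$ there. Put $M_e:=\max_e h$, and for $t>0$ let $\cY_t$ be the subgraph formed by the edges with $M_e>t$. It is finite and shares no edge with $\wt\cG$.

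If $h(v)>t$, then $v\notin\cV_D$ and every edge at $v$ belongs to $\cY_t$. Therefore $h(v)\le t$ for all $v\in\partial_\cG\cY_t$, and \eqref{eq:iso} gives
\[
a\sum_{e\colon t<M_e}|e|\ \le\ \deg(\partial_\cG\cY_t)\ \le\ \#\{(v,e)\,|\ v\in e,\ h(v)\le t<M_e\}.
\]
Integrate over $t\in(0,\infty)$. An edge $e$ contributes $a|e|M_e$ on the left, and a pair $(v,e)$ contributes $M_e-h(v)$ on the right. Thus
\[
a\int_\cG h\,dx\ \le\ a\sum_{e\in\cE}|e|M_e\ \le\ \sum_{e\in\cE}\sum_{v\in e}\big(M_e-h(v)\big)\ \le\ \int_\cG|h'|\,dx,
\]
where the last step is \eqref{eq:updown} on each edge.
\end{proof}

The two estimates now follow together.

\begin{proof}[Proof of Theorem \ref{th:Cheeger}]
Let $\wt\cG$ be a finite, possibly empty, subgraph and put $a:=\alpha(\cG\setminus\wt\cG)$. Choose a finite set $F\subseteq\wt\cG$ which contains the vertices of $\wt\cG$ and cuts its edges into intervals $I$ with $a|I|\le2$.

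Let $f\in\dom(\bH_0)$ vanish on $F$. Since $H^2(e)\subset C^1(e)$, Lemma~\ref{lem:L1} applies to $h:=|f|^2$. Moreover, $h$ vanishes at both ends of each interval $I$, so by \eqref{eq:updown}
\[
a\int_I h\,dx\le 2\max_I h\le\int_I|h'|\,dx.
\]
Adding these inequalities to \eqref{eq:L1} and using the Cauchy--Schwarz inequality, we get
\[
a\|f\|^2\le\int_\cG|h'|\,dx\le2\int_\cG|f|\,|f'|\,dx\le2\|f\|\,\|f'\|.
\]
Hence Lemma~\ref{lem:minmax} applies with $c=a^2/4$. For $\wt\cG=\varnothing$ we have $F=\varnothing$, which gives the first estimate in \eqref{eq:Cheeger}. For $\wt\cG\in\cK_\cG$ we obtain $\lambda_0^{\ess}(\bH)\ge\frac14\alpha(\cG\setminus\wt\cG)^2$, and the supremum over $\wt\cG$ gives the second.
\end{proof}

\begin{remark}
We close with two comments on the proof.
\begin{itemize}
\item[(i)] Although the bound $h\le M_e$ looks crude, the constant in \eqref{eq:L1} is optimal. Take $\cY\in\cK_\cG$ sharing no edge with $\wt\cG$, and a small $\varepsilon>0$. Let $h=0$ outside $\cY$ and $h=1$ on $\cY$, except that $h$ decreases smoothly to $0$ on the segments of length $\varepsilon$ in $\cY$ ending at $\partial_\cG\cY$. Then $\int_\cG|h'|\,dx=\deg(\partial_\cG\cY)$, while $\int_\cG h\,dx\to\mes(\cY)$ as $\varepsilon\to0$.

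\item[(ii)] The proof also counts eigenvalues. Let $\wt\cV$ be the vertex set of $\wt\cG$ and $a=\alpha(\cG\setminus\wt\cG)$. One may take for $F$ the set $\wt\cV$ together with $\lfloor a|e|/2\rfloor$ points dividing each edge $e$ of $\wt\cG$ into equal parts. By Lemma~\ref{lem:minmax}, the number of eigenvalues of $\bH$ below $a^2/4$, counted with multiplicity, is at most
\[
\#(\wt\cV)+\frac a2\,\mes(\wt\cG).
\]
\end{itemize}
\end{remark}

\end{document}
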